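\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Span}[1]{\mathrm{span}\{#1\}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Dt}{\mathrm{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Linearizability of Two-Input Systems by an Endogenous Dynamic Feedback of Arbitrary Dimension, and the Non-Existence of an A Priori Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a two-input system to be linearizable by an endogenous dynamic feedback of any prescribed dimension $d$. They require only differentiation and algebraic operations, except in two explicitly described situations which play no role for $d\leq2$. We then show that $d$ cannot be bounded in terms of the number of states. A quadratic system with three states and a parameter $\mu$ needs exactly $d=|4\mu-2|$ if $\mu$ is an integer, and it is not flat if $\mu$ is irrational. Hence flatness admits no semialgebraic test of finite order, and a conjecture of Avanessoff and Pomet is false.
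\end{abstract}

\noindent\textbf{Keywords:} Flatness, Nonlinear control systems, Dynamic feedback linearization

\section{Introduction}

A control system $\dot x=f(x,u)$ with $n$ states and $m$ inputs is flat \cite{FLMR} if its trajectories can be parameterized, without integration, by $m$ functions $y=\varphi(x,u,u_1,\ldots,u_l)$, where $u_i$ is the $i$-th time derivative of $u$. Equivalently, some endogenous dynamic feedback makes the system static feedback linearizable. The least dimension $d$ of such a feedback is called the difference of the system. The case $d=0$ is classical \cite{JR}. For two inputs, verifiable characterizations are known for driftless systems \cite{MR}, for $(x,u)$-flat control affine systems with four states \cite{Pomet}, for $d=1$ \cite{NR}, and for $d\leq2$. The last result is due to Gst\"ottner, Kolar and Sch\"oberl \cite{GKSa,GKSb} and is our starting point.

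Less is known for $d\geq3$. Clelland and Hu \cite{CH} characterize linearizability after a fixed number of prolongations by the existence of suitable Pfaffian systems. Nicolau, Respondek and Li \cite{NRL} show that flat two-input systems are linearizable by successive one-fold prolongations, and they give an algorithm whose conditions are sufficient but not necessary. The difficulty is that for a control affine system, the input to be prolonged may a priori depend on arbitrarily many derivatives of $u$.

It has also remained open whether $d$, or the order $l$ of a suitable flat output, can be bounded in terms of $n$ and $m$, see \cite{AP,CH,GKSc}. A bound linear in $n$ is suggested in \cite{MMR}. For three states and two inputs, Avanessoff and Pomet \cite{AP} conjectured that the systems found in \cite{Pomet} are the only flat ones.

We address both questions. First, we show that for a control affine system with non-involutive input distribution and $n\geq4$, every flat output singles out a direction which depends on the state only and satisfies explicit algebraic equations. This extends the test of \cite{GKSa,GKSb} to every $d$. In two exceptional situations the equations leave infinitely many directions. There a partial differential equation for one function remains, and we do not solve it in general. Second, we solve that equation for one family of systems with three states and find that $d$ is unbounded on it. So there is no bound in any dimension $n\geq3$, and no finite test can cover all $d$ at once.

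Our method of differentiating with respect to the highest derivative of the flat output goes back to Hilbert \cite{Hilbert}. It also underlies the ruled manifold criterion \cite{Rouchon,Sluis} and the results of \cite{MR,AP}.

Sections \ref{se:not} and \ref{se:pre} contain notation and preliminaries. The main results are stated in Section \ref{se:main} and applied to examples in Section \ref{se:ex}. They are proven in Sections \ref{se:p1} and \ref{se:p2}, with two lemmas deferred to the appendix.

\section{Notation}\label{se:not}

All data are smooth. The jet space of a system has the coordinates $x,u,u_1,\ldots$, and $\Dt$ or a dot denotes the total time derivative. We work locally at generic points. If a rank or the number of real roots of an equation is not constant, we treat separately the open sets on which it is. A system counts as flat if it has a flat output on some nonempty open subset of its jet space.

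For a distribution $E$, we write $E^{(1)}=E+[E,E]$, and $\C(E)$ is its Cauchy characteristic distribution. A line field is a distribution of dimension one. For $R=(r_1,r_2)$, the symbol $y_{[R]}$ collects the derivatives $y^j_i$ with $0\leq i\leq r_j$.

\section{Preliminaries}\label{se:pre}

Consider a system
\begin{equation}\label{eq:sys}
\Sigma:\quad\dot x=f(x,u),\qquad\dim(x)=n,\quad\dim(u)=\mathrm{rank}(\partial_uf)=2 .
\end{equation}
We put $D_0=\Span{\partial_{u^1},\partial_{u^2}}$ and $D_1=D_0+[f,D_0]$. The surface $u\mapsto f(x,u)$ is the \emph{velocity surface} at $x$. For $v\in D_0$, the quadratic form $v\mapsto[v,[v,f]]\bmod D_1$ is its second fundamental form. It vanishes if and only if $D_0\subset\C(D_1)$, that is, if and only if an input transformation yields
\begin{equation}\label{eq:aff}
\dot x=f(x)+u^1g_1(x)+u^2g_2(x).
\end{equation}
In this case $D_1$ is involutive exactly when $G=\Span{g_1,g_2}$ is.

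If $y$ is a flat output, its derivatives $y^j_i$ are coordinates on the jet space. Let $R$ be minimal such that $x$ is a function of $y_{[R-1]}$. Then $u$ is a function of $y_{[R]}$, and $d(y)=r_1+r_2-n$ is the difference of $y$. The difference $d(\Sigma)$ is the least value of $d(y)$, with $d(\Sigma)=\infty$ if $\Sigma$ is not flat. We have $d(\Sigma)=0$ exactly when $\Sigma$ is static feedback linearizable. We will use three elementary facts.

\begin{enumerate}
\item[(P1)] A flat system has no autonomous subsystem, since $\Dt$ raises the order of every nonconstant function of the $y^j_i$. In particular, if \eqref{eq:aff} is flat and $E\supset G$ is involutive with $[f,E]\subset E$, then $\dim(E)=n$.
\item[(P2)] For a line field $v\subset D_0$, let $\bar u^1(x,u)$ be an input which is constant along $v$. The \emph{prolongation} $\Sigma_v$ is the system with the state $(x,\bar u^1)$. It has the same flat outputs as $\Sigma$, and $d(\Sigma)\leq1+d(\Sigma_v)$. Prolonging both inputs replaces $(R,n)$ by $(R+1,n+2)$ and so preserves every $d(y)$.
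\item[(P3)] Let $G$ be non-involutive and let $\ell\subset G$ be a line field on the state space. Choose the inputs and coordinates $x=(\zeta,\tau)$ such that $g_2=\partial_\tau$ spans $\ell$. The equations for $\dot\zeta$ form a system $\Sigma/\ell$ of the type \eqref{eq:sys} with the input $(\tau,u^1)$, compare \cite{SS}. Prolonging both of its inputs gives the prolongation of $\Sigma$ with the state $(x,u^1)$. So these two systems have the same differences, and $d(\Sigma)\leq1+d(\Sigma/\ell)$.
\end{enumerate}

\begin{lemma}\label{lem:dir}
If $d(y)>0$, the vectors $\partial u/\partial y^j_{r_j}$, $j=1,2$, span a line $v_y\subset D_0$ on which the second fundamental form vanishes. If $v_y$ depends on $(x,u)$ only, then $y$ has the difference $d(y)-1$ as a flat output of $\Sigma_{v_y}$.
\end{lemma}
\begin{proof}
Both vectors are nonzero by the minimality of $R$. If they were independent, every function depending on some $u_i$ would depend on some $y^j_{r_j+p}$, $p\geq0$. Then $y_{[R-1]}$ would be a function of $x$, and $d(y)=0$. Next, $\dot x=f(x,u)$ is affine in $y^1_{r_1}$, and differentiating twice with respect to this variable gives the first claim. Finally, an input $\bar u^1$ which is constant along $v_y$ is a function of $y_{[R-1]}$. So the prolongation leaves $R$ unchanged.
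\end{proof}

\section{Main Results}\label{se:distributionTest}\label{se:main}

For a system \eqref{eq:aff} with non-involutive $G$, define $H=G^{(1)}$ and $H^+=H+[f,G]$. For $g\in G$, consider the conditions
\begin{equation}\label{eq:Q}
[g,H]\subset H+\Span{[g,f]},\qquad[g,[g,f]]\in H^+ .
\end{equation}
They involve only the direction of $g$ at each point, and none of its derivatives. The minimum over an empty set is understood to be $\infty$.

\begin{theorem}\label{thm:rec}
Assume that $\Sigma$ is not static feedback linearizable.
\begin{enumerate}
\item If $D_1$ is involutive, write $\Sigma$ as $\dot x_2=f_2(x_2,x_1)$, $\dot x_1=u$. If $\mathrm{rank}(\partial_{x_1}f_2)=2$, then $\Sigma$ has the same difference as the subsystem with the state $x_2$ and the input $x_1$. Otherwise $\Sigma$ is not flat.
\item If $D_0\not\subset\C(D_1)$, then $d(\Sigma)=1+\min d(\Sigma_v)$, where $v$ runs through the at most two line fields in $D_0$ with $[v,[v,f]]\in D_1$.
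\item Let $D_1$ be non-involutive and $D_0\subset\C(D_1)$. If $n=3$, then $d(\Sigma)=1$. If $n\geq4$, then $d(\Sigma)=1+\min d(\Sigma/\ell)$, where $\ell=\Span{g}\subset G$ runs through the line fields on the state space which satisfy \eqref{eq:Q}.
\end{enumerate}
\end{theorem}

Items 1 and 2 are the steps used for $d\leq2$ in \cite{GKSa}. The new part is item 3. In its setting, with $n\geq4$, we call $\Sigma$ \emph{exceptional} if
\begin{enumerate}
\item[(I)] $n=\dim(H^+)=4$ and $H$ is non-involutive, or
\item[(II)] $\dim(H^+)=5$ and every $g\in G$ satisfies \eqref{eq:Q}.
\end{enumerate}

\begin{theorem}\label{thm:sel}
In item 3 of Theorem \ref{thm:rec} with $n\geq4$, the following holds.
\begin{enumerate}
\item[(a)] If $\Sigma$ is not exceptional, then \eqref{eq:Q} has at most two solutions $\ell$, or else $d(\Sigma)\in\{1,\infty\}$.
\item[(b)] If $d(\Sigma)\leq2$, then exactly one line field satisfies $[g,f]\in H$ and $[g,H]\subset H$, and it attains the minimum.
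\item[(c)] If $\Sigma$ is flat, the minimum is attained by a line field for which the velocity surfaces of $\Sigma/\ell$ are doubly ruled.
\end{enumerate}
\end{theorem}

To decide whether $d(\Sigma)\leq N$, one applies Theorem \ref{thm:rec} repeatedly and abandons a branch after $N$ uses of items 2 and 3. By (b), this test is algebraic for all systems if $N\leq2$, which recovers the characterization of $d\leq2$ in \cite{GKSb}. By (a), it is algebraic for every $N$, with at most $2^N$ branches, unless an exceptional system occurs while three or more steps remain. In that case, (c) is a system of partial differential equations for $\ell$.

The next theorem shows that the bound $N$ cannot be dispensed with.

\begin{theorem}\label{thm:fam}
Consider, for $z\neq0$, the system
\begin{equation}\label{eq:Gamma}
\Gamma_\mu:\quad\dot\xi=u^1,\qquad\dot\eta=z(u^1+u^2),\qquad\dot z=u^2(u^1+\mu u^2).
\end{equation}
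If $\mu$ is an integer, then $\Gamma_\mu$ is flat and $d(\Gamma_\mu)=|4\mu-2|$. If $\mu$ is irrational, then $\Gamma_\mu$ is not flat.
\end{theorem}

\begin{corollary}\label{cor}
Fix $n\geq3$ and consider polynomial systems with $n$ states and two inputs.
\begin{enumerate}
\item[(a)] For every $l$, there is a flat system which has no flat output of the form $\varphi(x,u,\ldots,u_l)$.
\item[(b)] There is no semialgebraic set of jets of finite order such that a system is flat exactly when the jet of $f$ lies in this set on some nonempty open subset of $(x,u)$-space.
\end{enumerate}
\end{corollary}
\begin{proof}
Prolonging the inputs of $\Gamma_\mu$ gives families in every dimension $n\geq3$, and by (P2) their differences are at least $d(\Gamma_\mu)-1$. A flat output $\varphi(x,u,\ldots,u_l)$ has a difference of at most $n+2l$ by \cite[Appendix A.2]{GKSb}. This proves (a). If a set as in (b) existed, the values of $\mu$ giving a flat system would form a semialgebraic set, by the Tarski--Seidenberg theorem. But a semialgebraic set which contains $\mathbb Z$ contains irrational numbers.
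\end{proof}

The range $n\geq3$ is optimal, since \eqref{eq:sys} is static feedback linearizable for $n=2$.

\subsection{Verification of the Conditions}

As in \cite{GKSb}, no distribution has to be straightened out. All systems in the recursion share the jet space of $\Sigma$. Represent each by the codistribution $P$ spanned by the differentials of its state, and put
\[
\tilde D_{-1}=(P+\Dt P)^\perp,\qquad\tilde D_0=P^\perp,\qquad\tilde D_1=\tilde D_0+[\Dt,\tilde D_0].
\]
These are the preimages of $0$, $D_0$ and $D_1$, and $\Dt$ projects to the right-hand side of the system modulo $D_0$. The condition in item 2 thus reads $[v,[v,\Dt]]\in\tilde D_1$. The conditions \eqref{eq:Q} are unchanged when a vector field in $G$ is added to $f$, so they can be evaluated with $\Dt$ and $\tilde D_1$ in place of $f$ and $G$. In items 1, 2 and 3, the next system has $P^\perp=\tilde D_1$, $P^\perp=\tilde D_{-1}+v$ and $P^\perp=\tilde D_0+\ell$, respectively. Only Lie brackets and linear and quadratic equations are involved.

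\subsection{Computation of Flat Outputs}

A shortest successful branch ends at a static feedback linearizable system. By (P2) and (P3), the linearizing outputs of that system are flat outputs of $\Sigma$ with the difference $d(\Sigma)$.

\section{Examples}\label{se:ex}

\subsection{A System with $d=3$}

For $\dot x^1=u^1$, $\dot x^2=u^2$, $\dot x^3=\sqrt{u^1u^2}$, the test of \cite{GKSb} only shows $d\geq3$. Item 2 leaves one prolongation, with the new state $w=\sqrt{u^2/u^1}$. It is driftless with $g_1=\partial_w$ and $g_2=\partial_{x^1}+w^2\partial_{x^2}+w\partial_{x^3}$. The only solution of \eqref{eq:Q} is $\Span{g_2}$. The quotient is control affine with three states and a non-involutive input distribution. Hence $d=3$.

\subsection{An Arbitrarily Long Algebraic Test}

Consider the systems
\[
\Pi_\nu:\quad
\begin{aligned}
&\dot a=u^1,\qquad\dot b=u^2,\qquad\dot z=a+b,\qquad\dot q=u^1u^2-4ab,\\
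&\dot p=q+(\nu-\tfrac12)au^2+\nu a^2+(\nu-1)b^2 .
\end{aligned}
\]
Item 2 yields the prolongations of $u^1$ and of $u^2$. Let $V_\nu$ be the one with the new state $v=u^2$. The change of coordinates
\[
\tilde a=b,\quad\tilde b=a+v,\quad\tilde z=z+b,\quad\tilde q=q+\tfrac12v^2-2b^2,\quad\tilde p=p+(\nu+\tfrac12)b(a+v)
\]
identifies $V_\nu$ with the prolongation of $\Pi_{\nu+1}$ with the new state $\tilde u^1=v$.

For $V_\nu$ we have $g_1=\partial_v$ and $g_2=\partial_a+v\partial_q$. The distribution $H=\Span{\partial_v,\partial_a,\partial_q}$ is involutive and $\partial_p\notin H^+$. For $g=\alpha^1g_1+\alpha^2g_2$ one finds
\[
[g,[g,f]]\equiv2\nu\,\alpha^2(\alpha^1+\alpha^2)\,\partial_p\mod H^+ .
\]
For $\nu\neq0$, the solutions of \eqref{eq:Q} are therefore $g_1$ and $g_1-g_2$, with the quotients $\Pi_\nu$ and $\Pi_{\nu+1}$. So in the sequence $\ldots,V_{\nu-1},\Pi_\nu,V_\nu,\Pi_{\nu+1},\ldots$, every member other than $V_0$ has a difference which is one more than the smaller difference of its two neighbors. Consequently, $\Pi_\nu$ is not flat for $\nu\notin\mathbb Z$, and $d(\Pi_\nu)=|2\nu-1|+d(V_0)$ for $\nu\in\mathbb Z$.

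The system $V_0$ is flat. Put $m=\ddot b+4b$, $k=m+\frac12\ddot b$, $\chi=q-a\dot b+mz$ and $y^2=p-\frac12\dot bz+(k/\dot m)\chi$. Up to functions of $b$ and its derivatives, we have $\dot y^2=(1+\Dt(k/\dot m))\chi$, $\dot\chi=\dot mz$ and $\dot z=a$. So $(b,y^2)$ is a flat output. This gives a second proof of Corollary \ref{cor} for $n\geq5$, independent of Theorem \ref{thm:fam}.

\subsection{The Conjecture of Avanessoff and Pomet}

With $\lambda=\dot\eta-z\dot\xi$, the system $\Gamma_2$ reads $\dot z=2\lambda^2/z^2+(\lambda/z)\dot\xi$. In \cite{AP}, a one-form $\omega$ is attached to such equations, and it is conjectured that no Monge parameterization exists if $\omega\wedge\D\omega\neq0$. Here $\omega=2z^{-3}(z\,\D\xi-2\,\D\eta)$, so $\omega\wedge\D\omega\neq0$. Now put $w=u^2$, $\epsilon=-2w^2/\dot w$ and
\[
\tilde\xi=\xi+\epsilon,\qquad\tilde z=z+\epsilon w,\qquad\tilde\eta=\eta+\epsilon z+\tfrac12\epsilon^2w .
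\]
Differentiation gives $\dot{\tilde\eta}=\tilde z(\dot{\tilde\xi}+w)$ and $\dot{\tilde z}=w\dot{\tilde\xi}$. For $y^1=\tilde\xi$ and $y^2=\tilde\eta-\tilde z^2/(2\dot y^1)$, it follows that
\[
\dot y^2=\tilde z\dot y^1+\frac{\tilde z^2\,\ddot y^1}{2(\dot y^1)^2}.
\]
This equation determines $\tilde z$. Then $w=\dot{\tilde z}/\dot y^1$, $\epsilon$ and the state follow. Thus $\Gamma_2$ is flat, and the conjecture is false. The parameterization has the order $(3,4)$, the lowest order which is not excluded in \cite{AP}.

\section{Proof of Theorems \ref{thm:rec} and \ref{thm:sel}}\label{se:p1}

The essential step is the following lemma. It holds for all flat outputs, whether minimal or not.

\begin{lemma}\label{lem:key}
Let $y$ be a flat output of \eqref{eq:aff}, where $G$ is non-involutive and $n\geq4$. Then the line $\ell_y\subset G$ spanned by $\partial x/\partial y^1_{r_1-1}$ depends on $x$ only and satisfies \eqref{eq:Q}.
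\end{lemma}
\begin{proof}
We use induction on $d(y)$. The case $d(y)=0$ cannot occur, since $G$ is non-involutive.

\paragraph{A commutator relation.}
Put $\partial_i=\partial/\partial y^1_{r_1-1+i}$ for $i\geq-1$, with $\partial_{-1}=0$ if $r_1=1$. Then $[\partial_i,\Dt]=\partial_{i-1}$ for $i\geq0$. Let $\A$ be the algebra of functions annihilated by $\partial_1,\partial_2,\ldots$. After renumbering the inputs,
\[
\partial_0x=\partial_1\dot x=\lambda g,\qquad g=g_2+\alpha g_1,\qquad\lambda=\partial_1u^2\neq0 ,
\]
where $\lambda$ and $\alpha$ are functions of $y_{[R-1]}$. Put $s=u^2$ and $q=u^1-\alpha s$, and for $\phi\in\A$ define
\[
\phi'=\lambda^{-1}\partial_0\phi,\qquad\nabla\phi=\dot\phi-s\phi',\qquad\delta\phi=(\nabla\phi)'-\nabla(\phi').
\]
We have $q\in\A$. Since $\partial_1s=\lambda$ and $\partial_1\dot\phi=\partial_0\phi$, all three derivations map $\A$ into itself. From $[\partial_0,\Dt]=\partial_{-1}$ we get
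\[
\lambda\,\delta\phi=\partial_{-1}\phi+(\dot\lambda-\partial_0s)\,\phi' .
\]
As $\partial_0$ and $\partial_{-1}$ commute, the derivation $\phi\mapsto(\delta\phi)'-\delta(\phi')$ is a linear combination of $\delta$ and $'$.

We apply this to $x$. Write $[g,\cdot]=[g_2,\cdot]+\alpha[g_1,\cdot]$, with $\alpha$ treated as a parameter, and put $h=[g_2,g_1]$. From $x'=g$ and $\nabla x=f+qg_1$ we obtain
\[
\delta x=V+(q'-\nabla\alpha)g_1,\qquad V=[g,f]+qh .
\]
Computing $(\delta x)'-\delta(x')$ modulo $G$ then gives
\begin{equation}\label{eq:star}
[g,[g,f]]+q[g,h]+\alpha'[g_1,f]+rh\in G+\Span{V},\qquad r=2q'-\nabla\alpha .
\end{equation}
If $\alpha$ is a function of $x$, we may replace $g_2$ by $g$, so that $\alpha=0$ and $q=u^1$. Then \eqref{eq:star} holds for an open set of values of $u^1$. Hence $[g,h]$ and $[g,[g,f]]$ lie in $H+\Span{[g,f]}$, which implies \eqref{eq:Q}.

It remains to refute the assumption that $\alpha$ depends on $u_k$ for some $k\geq0$. We take $k$ maximal.

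\paragraph{Independence of $r$.}
We claim that
\begin{equation}\label{eq:ind}
\D r\notin\Span{\D x,\D\alpha,\D q,\D\alpha'} .
\end{equation}
Since $\partial_{i+1}s_i=\lambda$ and $\partial_js_i=0$ for $j>i+1$, the derivatives $s_0=s,s_1,\ldots$ can replace $y^1_{r_1},y^1_{r_1+1},\ldots$ as coordinates. The corresponding vector fields $\sigma_i=\partial/\partial s_i$ annihilate $\A$, and $[\sigma_i,\Dt]=\sigma_{i-1}$ for $i\geq1$. The functions $q_i=u^1_i-\alpha s_i$ satisfy $q_0=q$ and $q_{i+1}=\dot q_i+\dot\alpha s_i$. By induction, $q_i$ is a polynomial in $s_0,\ldots,s_{i-1}$ over $\A$, and
\begin{equation}\label{eq:b}
\sigma_{i-1}q_i=b_i:=q'+s\alpha'+i\dot\alpha\qquad(i\geq1).
\end{equation}
The functions $x,\alpha,q_0,s_0,\ldots,q_{k-1},s_{k-1},s_k$ are coordinates on the space of $(x,u,\ldots,u_k)$. Indeed, $\alpha$ depends on $u_k$, and $\sigma_k$ annihilates all of them except $s_k$. The function $\dot\alpha$ is independent of them, since it depends on $u_{k+1}$. From $\sigma_kq_k=0$ we get
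\begin{equation}\label{eq:beta}
q_k=\beta(x,\alpha,q_0,s_0,\ldots,q_{k-1},s_{k-1}).
\end{equation}

Let $k=0$. The prolongation with the state $(x,\alpha)$ reads $\dot x=f+\beta g_1+sg$, with the inputs $s$ and $\dot\alpha$. It is control affine, its input distribution $\Span{g,\partial_\alpha}$ is non-involutive, and $y$ has the difference $d(y)-1$ for it. Its line $\ell_y$ is spanned by $g+\alpha'\partial_\alpha$. By the induction hypothesis, $\alpha'$ is a function of $(x,\alpha)$, and hence so is $q'$. Now $r=2q'+s\alpha'-\dot\alpha$ shows \eqref{eq:ind}. The case $k\geq1$ is the following lemma, proven in Appendix \ref{ap:1}.

\begin{lemma}\label{lem:ind}
If $k\geq1$, then \eqref{eq:ind} holds.
\end{lemma}

\paragraph{The contradiction.}
By \eqref{eq:ind}, some vector field annihilates $x,\alpha,q,\alpha'$ but not $r$. We differentiate \eqref{eq:star} along it. If $V\in G$, this gives $h\in G$, which is false. So $V\notin G$, and $h$ is collinear with $V$ modulo $G$.

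Thus $[g,f]\in H$. Since $\alpha$ is independent of $x$, it follows that $[f,G]\subset H$. Write $[g,f]\equiv ch\bmod G$. Then $c+q\neq0$, because $V\notin G$. Moreover, $[g,[g,f]]\equiv c[g,h]\bmod H$, so \eqref{eq:star} yields $(c+q)[g,h]\in H$. Varying $\alpha$ again, we find that $H$ is involutive. The Jacobi identity gives $[f,H]\subset H$. By (P1), $n=3$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rec}}

\paragraph{Item 1.} For rank two, the claim is part of (P2), and rank zero contradicts flatness by (P1). For rank one, the subsystem has a single effective input, and we argue as in \cite{CLM}. Suppose that $y$ is a flat output of $\Sigma$, and let $y^j_i$ be the highest derivative of some $y^j$ which occurs in $x_2$. Then $\dot x_2$ is a nonconstant affine function of $y^j_{i+1}$. So the velocity curves of the subsystem are straight lines, and it is control affine after an input transformation. Straightening out its input vector field splits off one integrator and leaves a smaller system of the same kind. By induction, the subsystem is a chain of integrators. Then $\Sigma$ is static feedback linearizable, contrary to the assumption.

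\paragraph{Item 2.} A nonzero quadratic form on a plane vanishes on at most two lines. So the line $v_y$ of Lemma \ref{lem:dir} depends on $(x,u)$ only. That lemma gives ``$\geq$'', and (P2) gives ``$\leq$''.

\paragraph{Item 3.} For $n=3$, every $\Sigma/\ell$ has two states and is static feedback linearizable. For $n\geq4$, Lemmas \ref{lem:key} and \ref{lem:dir} together with (P3) show that $y$ has the difference $d(y)-1$ for $\Sigma/\ell_y$. This gives ``$\geq$'', and (P3) gives ``$\leq$''.\qed

\subsection*{Proof of Theorem \ref{thm:sel}}

Let $y$ be a minimal flat output, if there is one, and use the coordinates of (P3) for $\ell=\ell_y$.

\paragraph{Part (c).} The state $\zeta$ is a function of $y_{[R-2]}$, so $\dot\zeta$ is affine in $y^1_{r_1-1}$. Since $\partial_0\tau\neq0$, the resulting straight lines in the velocity surface are transversal to the lines on which only $u^1$ varies.

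\paragraph{Part (b).} The system $\Sigma/\ell$ has a difference of at most one. We show that its second fundamental form $B$ vanishes. This is clear if the difference is zero. Otherwise, the prolongation along the line $v$ from Lemma \ref{lem:dir} has an involutive $D_1$, which implies $B(v,\cdot)=0$. Since $v$ is transversal to $\partial_{u^1}$ and $B(\partial_{u^1},\partial_{u^1})=0$, we again get $B=0$.

Now $B(\partial_\tau,\partial_{u^1})=0$ means that $h\in G+\Span{[g,f]+u^1h}$. So $[g,f]\in H$, and \eqref{eq:Q} gives $[g,H]\subset H$. If two lines had these properties, $H$ would be involutive with $[f,H]\subset H$, contradicting (P1).

\paragraph{Part (a).} Suppose that \eqref{eq:Q} has more than two solutions. If $H^+=H$, then $H$ is involutive with $[f,H]\subset H$, and $\Sigma$ is not flat. If $\dim(H^+)=5$, then $[g,f]\notin H$ for $g\neq0$, and \eqref{eq:Q} is a set of homogeneous quadratic equations for $g$. These then hold identically, which is case (II).

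Let $\dim(H^+)=4$. Exactly one line field $\ell_0\subset G$ satisfies $[\ell_0,f]\subset H$. For every other line, \eqref{eq:Q} says that $g\in\C(H^+)$. Hence $G$, and with it $H$, lies in $\C(H^+)$, so $H^+$ is involutive. The Jacobi identity gives $[f,H]\subset H^+$. If $H$ is non-involutive, then $H^+=H+[G,H]$, and the Jacobi identity also gives $[f,H^+]\subset H^+$. By (P1), either $\Sigma$ is not flat or we are in case (I). If $H$ is involutive, then $\Sigma/\ell_0$ has an involutive $D_1$, and its subsystem has the rank $\dim(H+[f,H])-3=1$. By item 1 of Theorem \ref{thm:rec}, $\Sigma/\ell_0$ is flat only if it is static feedback linearizable. So $d(\Sigma)\in\{1,\infty\}$.\qed

\section{Proof of Theorem \ref{thm:fam}}\label{se:p2}

Let $W_\mu$ be the prolongation of $\Gamma_\mu$ with the new state $w=u^2$. It is control affine with
\[
f=zw\,\partial_\eta+\mu w^2\partial_z,\qquad g_1=\partial_w,\qquad g_2=\partial_\xi+z\partial_\eta+w\partial_z ,
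\]
and it is exceptional of type (I). The following lemma, proven in Appendix \ref{ap:2}, solves the equations of Theorem \ref{thm:sel}(c) for this system.

\begin{lemma}\label{lem:unique}
Let $\mu$ be an integer or irrational. If $\ell$ satisfies \eqref{eq:Q} and the velocity surfaces of $W_\mu/\ell$ are doubly ruled, then $\ell$ is spanned by $g_1$ or by $g_2$.
\end{lemma}

The quotient by $g_1$ is $\Gamma_\mu$. Denote the quotient by $g_2$ by $K_\mu$. We determine the prolongations of both in item 2 of Theorem \ref{thm:rec}.

\paragraph{The system $\Gamma_\mu$.} The two prolongations have the new states $u^2$ and $u^1+\mu u^2$. For $\mu\neq0,1$, the transformation
\[
\tilde z=-\frac{\mu}{\mu-1}\,z,\qquad\tilde\eta=-\frac{\mu^2}{(\mu-1)^2}\,\eta,\qquad\tilde u^2=\frac{u^1+\mu u^2}{\mu-1}
\]
turns $\Gamma_\mu$ into $\Gamma_{1-\mu}$. So the two prolongations are $W_\mu$ and $W_{1-\mu}$.

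\paragraph{The system $K_\mu$.} Its state consists of the first integrals $w$, $\zeta^1=z-\xi w$ and $\zeta^0=\eta-\xi z+\frac12\xi^2w$ of $g_2$. We have
\[
\dot\zeta^1=\mu w^2-\xi\dot w,\qquad\dot\zeta^0=\zeta^1w-(\mu-1)\xi w^2+\tfrac12\xi^2\dot w .
\]
Eliminating the input $\xi$ gives
\[
(\dot\zeta^1-w^2)^2-2\dot w\,(\dot\zeta^0-\zeta^1w)=(\mu-1)^2w^4 .
\]
For $\mu\neq1$ this is a hyperboloid, and it is the same for $\mu$ and $2-\mu$. Its two families of rulings are the level sets of $(\mu w^2-\dot\zeta^1)/\dot w$ and of $((2-\mu)w^2-\dot\zeta^1)/\dot w$. So $K_\mu=K_{2-\mu}$, and the two prolongations are $W_\mu$ and $W_{2-\mu}$.

\paragraph{The recursion.} For integer or irrational $\mu$, Theorems \ref{thm:rec} and \ref{thm:sel} now give
\begin{align*}
d(\Gamma_\mu)&=1+\min\{d(W_\mu),d(W_{1-\mu})\}&&(\mu\neq0,1),\\
d(W_\mu)&=1+\min\{d(\Gamma_\mu),d(K_\mu)\}&&(\mu\neq1),\\
d(K_\mu)&=1+\min\{d(W_\mu),d(W_{2-\mu})\}&&(\mu\neq1).
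\end{align*}
Among the systems with an irrational parameter, none can have a least finite difference. So none of them is flat.

The systems $\Gamma_0$ and $\Gamma_1$ have the flat outputs $(\xi,\eta-z^2/(2\dot\xi))$ and $(\eta,\xi+z^2/(2\dot\eta))$. Indeed, the derivatives of the second components are $z\dot\xi+z^2\ddot\xi/(2\dot\xi^2)$ and $\dot\eta/z-z^2\ddot\eta/(2\dot\eta^2)$, which determine $z$. In both cases $R=(3,2)$. Neither system has a prolongation in item 2 with an involutive $D_1$, so $d(\Gamma_0)=d(\Gamma_1)=2$.

All integers other than $1$ occur as parameters of $\Gamma$ in the sequence
\[
\Gamma_0,\ W_0,\ K_2,\ W_2,\ \Gamma_2\cong\Gamma_{-1},\ W_{-1},\ K_3,\ W_3,\ \Gamma_3\cong\Gamma_{-2},\ \ldots
\]
After the first member, each difference is one more than the smaller difference of the two neighbors. In particular, all differences are finite. Passing repeatedly to a neighbor with a smaller difference can end only at $\Gamma_0$. So the member at distance $i$ from $\Gamma_0$ has the difference $2+i$, which gives $d(\Gamma_\mu)=|4\mu-2|$.\qed

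\appendix
\section{Proofs of Lemmas}

\subsection{Proof of Lemma \ref{lem:ind}}\label{ap:1}

By \eqref{eq:b} and \eqref{eq:beta}, $b_k=\partial\beta/\partial s_{k-1}$ is a function of the arguments of $\beta$. Thus $\dot\alpha$ is independent of $x,\alpha,q,s,b_k$. On the other hand,
\[
b_k=q'+k\nabla\alpha+(k+1)s\alpha'
\]
is annihilated by $\sigma_i$ for all $i\geq1$.

Let $j\leq k-1$ be the largest index for which $b_k$ depends on $q_j$ or $s_j$, and suppose that $j\geq1$. From $\sigma_jb_k=0$, we see that $b_k$ does not depend on $s_j$. If $j\geq2$, then
\[
0=\sigma_{j-1}b_k=\partial_{s_{j-1}}b_k+\bigl(b_k-(k-j)\dot\alpha\bigr)\partial_{q_j}b_k .
\]
Since $\dot\alpha$ is independent of all other terms, $\partial_{q_j}b_k=0$, which contradicts the choice of $j$. So $b_k$ is a function of $x,\alpha,q,s,q_1$.

From now on, we compute modulo $\D x,\D\alpha,\D q,\D s$. We have $\D q_1\wedge\D b_k\equiv0$, where
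\[
q_1=\nabla q+s(q'+\nabla\alpha)+s^2\alpha' .
\]
This is a polynomial identity in $s$ whose coefficients are built from $\A$. Its coefficient of $s^2$ gives
\begin{equation}\label{eq:wedge}
\D(kq'+\nabla\alpha)\wedge\D\alpha'\equiv0 .
\end{equation}

Suppose that \eqref{eq:ind} fails, so that $\D r=\D(2q'-\nabla\alpha)$ is a multiple of $\D\alpha'$. If $\D\alpha'\equiv0$, the identity
\[
2b_k-(2k+1)\dot\alpha=r+s\alpha'
\]
shows that $\D\dot\alpha$ is a multiple of $\D b_k$. If $\D\alpha'\not\equiv0$, then \eqref{eq:wedge} and $k\neq-2$ imply that $\D q'$ and $\D\nabla\alpha$ are multiples of $\D\alpha'$, with factors in $\A$. Hence $\D b_k\equiv(c+(k+1)s)\D\alpha'$ with $c\in\A$, and this factor is generically nonzero. Since $\dot\alpha=\nabla\alpha+s\alpha'$, the form $\D\dot\alpha$ is again a multiple of $\D b_k$. Both cases contradict the independence of $\dot\alpha$.\qed

\subsection{Proof of Lemma \ref{lem:unique}}\label{ap:2}

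Let $\ell$ be spanned by $g=g_2+F\partial_w$. We have to show that $F=0$. Here $H$ is the kernel of $\D\eta-z\,\D\xi$, and
\[
[g,f]\equiv-\kappa\,\partial_\eta\mod H,\qquad\kappa=(\mu-1)w^2-zF .
\]
Since $[g,\partial_z]\notin H$, the conditions \eqref{eq:Q} force $\kappa\neq0$.

\paragraph{Three polynomials.}
We use the classical link between third order differential equations and Lorentzian geometry, see \cite{Chern}. Locally, a doubly ruled surface in $\mathbb R^3$ is a plane, a hyperbolic paraboloid or a hyperboloid of one sheet. The vector fields $\partial_w$, $[g,\partial_w]$ and $[g,[g,\partial_w]]$ are independent modulo $g$, so the directions of one family of rulings span $\mathbb R^3$. Hence the velocity surfaces of $W_\mu/\ell$ are hyperboloids $\langle\dot\zeta-c,\dot\zeta-c\rangle=1$, for a Lorentzian metric and a vector field $c$ on the state space of $W_\mu/\ell$.

Choose a frame with $\langle E_1,E_1\rangle=-\langle E_0,E_2\rangle=1$ and all other products zero, and put $\gamma=E_0+sE_1+\frac12s^2E_2$. For a suitable sign of $E_1$, the rulings in question are the lines $c+\gamma_s+\mathbb R\gamma$. So $(\zeta,s)$ are coordinates for $W_\mu$ in which $G=\Span{\partial_s,\gamma}$ and $f\equiv c+\gamma_s\bmod G$.

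Write $\partial_s=\sigma g$ and $\gamma\equiv\chi\partial_w\bmod\ell$. Taking brackets with $\partial_s$ gives $\gamma_s\equiv-\sigma\chi\partial_z\bmod G$ and $\gamma_{ss}\equiv\sigma^2\chi\partial_\eta\bmod H$. From $[\partial_s,f]\equiv\gamma_{ss}\bmod H$ we get $\sigma\chi=-\kappa$. Therefore $\gamma\wedge\gamma_s\wedge\gamma_{ss}\equiv\kappa^3\,\partial_w\wedge\partial_z\wedge\partial_\eta\bmod\ell$. The left-hand side does not depend on $s$, so
\begin{equation}\label{eq:i}
3\,g(\kappa)=\kappa\,\partial_wF .
\end{equation}

The form $\langle\gamma,\D\zeta\rangle$ annihilates $H$ and takes the value $-1$ on $\gamma_{ss}$. On the bundle of null vectors $v=\lambda\gamma$, we thus have
\[
\langle v,\D\zeta\rangle=\Lambda\,(\D\eta-z\,\D\xi),\qquad\langle v,c\rangle=\Lambda zw,\qquad\Lambda=\lambda/(\sigma\kappa).
\]
The geodesic spray $\mathcal S$ on this bundle preserves the form $\langle v,\D\zeta\rangle$ and is annihilated by it. So it lies in the kernel of its exterior derivative, which is spanned by $\partial_w$ in the coordinates $(\xi,\eta,z,w,\Lambda)$. As $\mathcal S$ projects to $v$, we have $\mathcal S=-\Lambda\kappa^2\partial_w$. Now $\mathcal S^i\langle v,c\rangle$ is a homogeneous polynomial of degree $i+1$ in $v$. Taking $i=0,1,2$ and $\lambda=1$, we find that along each integral curve of $\ell$,
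\[
A=\frac{zw}{\sigma\kappa},\qquad Z=\frac{z}{\sigma^2},\qquad T=\frac{z\,\partial_w\kappa}{\sigma^3}
\]
are polynomials in $s$ of degrees at most $2$, $4$ and $6$. We regard them as binary forms of these degrees. The first two are nonzero.

\paragraph{A residue computation.}
Put $X=(z/w)g$ and
\[
\varphi=zF/w^2,\qquad k=\kappa/w^2=\mu-1-\varphi,\qquad p=-X(k)/k .
\]
Then $X(z)=z$ and $X(w)=\varphi w$, and \eqref{eq:i} becomes
\begin{equation}\label{eq:phi1}
w\,\partial_w\varphi=4\varphi-3p .
\end{equation}
On an integral curve of $\ell$, define the one-forms $\omega=\D z/z=U\,\D s$ and $\theta=\D s/A=k\omega$. We have $U^2Z=w^2/z$ and $A^2/Z=z/(kw)^2$. By \eqref{eq:phi1}, we also have $T\,\D s/Z^2=(2k+3p-4\varphi)\omega$. These identities give
\begin{align}
(2\mu-3)\,\omega-2\theta&=\D\log(U^2Z),\label{eq:R1}\\
(\mu+\tfrac12)\,\omega&=3\theta+\tfrac32\D\log(A^2/Z)-T\,\D s/Z^2 .\label{eq:R2}
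\end{align}
By our assumption on $\mu$, both $2\mu-3$ and $\mu+\frac12$ are nonzero. By \eqref{eq:R2}, $\omega$ extends to a rational form on the Riemann sphere, with poles only at zeros of $A$ or $Z$. At any point, let $o$ be the order of $\omega$ and $e$ the multiplicity of the point as a zero of $Z$. By \eqref{eq:R1}, the form $(2\mu-3)\omega-2\theta$ has only simple poles, and its residue is $2o+e$.

Consider a point which is not a zero of $A$. Either $o=e=0$, or $o=-1$, $e\in\{1,3,4\}$ and $\omega$ has the residue $(e-2)/(2\mu-3)$. Let $j\leq4$ be the number of points of the latter kind. Recall that the orders of $\omega$ sum to $-2$, and that $\theta$ has no zeros. If $A$ has a double zero, then $o=-2$ there, and so $j=0$. Whenever $j=0$, the forms $\omega$ and $\theta$ have the same divisor, so $k$ is constant along the curve and $p=0$.

Let $j\geq1$. Then $A$ has two simple zeros, at which $\theta$ has opposite nonzero residues. If $\omega$ is regular at one of them, the residue of $\theta$ there is $-(o+e/2)\leq0$. So $\omega$ is not regular at both. After a M\"obius transformation, the zeros are $s=\infty$ with $o=-1$ and $s=0$ with $o=j-1$. Thus
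\[
\theta=-\frac M2\,\frac{\D s}{s},\qquad\omega=\mathrm{const}\cdot\frac{s^{j-1}\D s}{Q(s)},
\]
where $M=2(j-1)+e(0)$ is a positive integer and $Q$ is monic of degree $j$.

The multiplicities $e$ at the roots of $Q$ sum to at most four. The value $e=4$ would give $M=0$. The pair $(1,3)$ would give residues with sum zero, although $\omega$ has a simple pole at infinity. So all roots have the same $e\in\{1,3\}$, and $(2\mu-3)\omega=(e-2)\,\D Q/Q$. Since $k=\theta/\omega$ is a constant multiple of $Q/s^j$, the equation $\D\log k=-p\,\omega$ yields
\begin{equation}\label{eq:aff2}
p=\beta k+\delta,\qquad\beta=-2j/M,\qquad\delta=\pm(2\mu-3).
\end{equation}
Together with $\beta=\delta=0$, only finitely many pairs $(\beta,\delta)$ can occur. So we may assume that a single pair applies on an open subset of the state space.

\paragraph{Integrability.}
Now $X(\varphi)=kp=P_0(\varphi)$ and $w\,\partial_w\varphi=4\varphi-3p=P_1(\varphi)$, where $P_0$ and $P_1$ are polynomials with constant coefficients. If $\varphi$ is constant, both expressions vanish. Then $p=0$ and $\varphi=0$, so $F=0$, as claimed.

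Suppose that $\varphi$ is not constant. Applying the identity
\[
[w\partial_w,X]=-X+z\partial_z+(\varphi+w\,\partial_w\varphi)\,w\partial_w
\]
to $\varphi$ gives
\[
z\,\partial_z\varphi=P_2(\varphi):=P_1P_0'-P_0P_1'+P_0-(\varphi+P_1)P_1 .
\]
The coefficient of $\varphi^2$ in $P_2$ is $-2(3\beta+5)(\beta+2)$. Since $w\partial_w$ and $z\partial_z$ commute, $P_1P_2'=P_2P_1'$. So either $P_1=0$, or $P_2$ is a constant multiple of the affine polynomial $P_1$. Both alternatives exclude $\beta=\delta=0$, so \eqref{eq:aff2} holds.

If $P_1=0$, evaluation at $k=0$ gives $\delta=\frac43(\mu-1)$. Otherwise $\beta=-2$, since $\beta=-\frac53$ is impossible for $j\leq4$. Then $P_1'=-2$, and at the root of $P_1$ we have $0=P_2=3kp$. If $k=0$ there, then $\delta=\frac43(\mu-1)$. If $p=0$ there, then $\varphi=0$ and $\delta=2(\mu-1)$.

In every case, comparison with $\delta=\pm(2\mu-3)$ gives $\mu\in\{\frac52,\frac{13}{10},\frac54\}$. These values are neither integers nor irrational. Hence $F=0$.\qed

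\end{document}
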